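\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Critical decay rate for entropy-bounded solutions]{The critical decay rate for the blow-up of entropy-bounded solutions to the compressible Navier--Stokes equations with far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional compressible Navier--Stokes equations without heat conduction for a gas of finite mass, and determine how fast the density can decay in a global flow whose entropy is bounded on bounded time intervals. First, we give a blow-up condition in terms of the viscous stress which does not require a finite second moment. Then we deduce that no such flow exists if the nonzero initial density satisfies $\rho_0=O(|x|^{-\alpha})$ for some $\alpha>3$ and $\rho_0=o(|x|^{-6/\gamma})$, where $\gamma>1$ is the adiabatic index. No size or symmetry assumption is made. This replaces the compact support in Xin's blow-up theorem by a decay condition on the initial density alone. Finally, we construct such flows with $\rho_0$ comparable to $(1+|x|)^{-\alpha}$ for every $3<\alpha\leq 6/\gamma$. Thus the rate $6/\gamma$ is sharp for $1<\gamma<2$, including the endpoint.
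\end{abstract}

\keywords{Compressible Navier--Stokes equations, far field vacuum, bounded entropy, blow-up, critical decay rate.}
\maketitle

\section{Introduction}
The subject of this paper is the life span of solutions with bounded entropy to the Cauchy problem for a viscous gas whose density vanishes at infinity.

A gas of finite mass which fills the whole space must become rarefied in the far field. Viscous friction produces heat there at a rate that does not involve the density, while the heat capacity is proportional to the density. Whether the entropy per unit mass stays bounded therefore depends on how quickly the gas thins out. In the absence of heat conduction, the flow in $\R^3$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\[4pt]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\TT,\\[4pt]
\partial_tp+u\cdot\nabla p+\gamma p\dv u=(\gamma-1)\Psi.
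\end{cases}
\end{equation}
Here $\rho$, $u$ and $p$ are the density, the velocity and the pressure. The entropy $S$ is defined by
\[
p=\rho^\gamma e^S,\qquad \gamma>1.
\]
The viscous stress and the dissipation are
\[
\TT=2\mu\DD u+\lambda(\dv u)\II,\qquad \Psi=\TT:\nabla u,\qquad \DD u=\tfrac12(\nabla u+\nabla u^\top),
\]
where the constants $\mu$, $\lambda$ are subject only to the physical restrictions
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\geq0.
\end{equation}

Xin \cite{X} proved that a solution $(\rho,u,S)\in C^1([0,T);H^k)$, $k\geq4$, cannot be global if $2\mu+3\lambda>0$ and the initial density $\rho_0\not\equiv0$ has compact support. He showed that the support does not move, whereas a combination of the second moment, the radial momentum and the energy forces the total pressure to decay. For inviscid flows this decay goes back to Chemin \cite{Ch}. Cho and Jin \cite{CJ} included heat conduction, and Xin and Yan \cite{XY} replaced the compact support by an isolated mass group. Obstructions to local existence in inhomogeneous Sobolev spaces are given by Li, Wang and Xin \cite{LWX} and in the recent preprint \cite{Pre}. The arguments of \cite{X,XY} depend on an open vacuum region, in which the velocity is a rigid motion.

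Less is known when the vacuum occurs only at infinity. Rozanova \cite{R} played the decay of the pressure against a lower bound for the dissipation, and excluded global solutions with $\gamma\geq6/5$ and nonzero total momentum. She assumed that $\rho=O(|x|^{-5-\epsilon})$, $u=o(|x|^{-2})$ and $\nabla u=o(|x|^{-3})$ at all times, together with a growth bound for the entropy production as $t\to\infty$. Jiu, Wang and Xin \cite{JWX} obtained blow-up under similar spatial decay assumptions on the solution, for $\gamma\le 5/3$ and data satisfying a certain inequality. Both results require a finite second moment.

In the opposite direction, Li and Xin \cite{LX1} constructed global entropy-bounded solutions in one dimension for densities decaying no faster than $|x|^{-2}$. They asked which behavior of the entropy at a vacuum far field is preserved by the flow, and left the multi-dimensional case for later work. For heat-conducting gases they subsequently showed that fast decay makes the entropy unbounded \cite{LX2}. That proof rests on the parabolic equation for the temperature, which is not available for \eqref{NS}.

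Here we find the dividing line for \eqref{NS} in the case of finite mass. Write $\jb{x}=(1+|x|^2)^{1/2}$ and let $\alpha>3$. We prove that a global entropy-bounded solution with $\rho_0$ comparable to $\jb{x}^{-\alpha}$ exists if and only if
\[
\alpha\leq 6/\gamma
\]
(Theorem \ref{th:crit}). The non-existence part (Theorem \ref{th:main}) holds for data of any size and shape, for all $\gamma>1$ and for all viscosities \eqref{visc}. Its decay assumptions concern $\rho_0$ only.

The exponent has a simple meaning. An expanding cloud creates a stress of order $|x|^{-3}$ far away, hence a heating of order $|x|^{-6}$, and this has to be compared with $\rho^\gamma$. For large data, however, there is no evident reason why the term of order $|x|^{-3}$ should be present. In Section 2 we show that it cannot be absent for all time.

Two difficulties arise. The first is that $6/\gamma\leq5$ for $\gamma\geq6/5$, so the second moment may be infinite and Xin's functional is then undefined. We use the second moment of the displacement of the particles instead. This produces an error term, which we control by testing the momentum equations against a solution of the Lam\'e system (Lemma \ref{lem:J}). The second is that no vacuum region confines the gas, and the conservation of energy gives no bound for $\nabla u$. We obtain a substitute by renormalizing the pressure equation (Lemma \ref{lem:diss}).

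The plan is the following. Section 2 contains the Lagrangian formulation and the blow-up condition. In Section 3 we verify this condition for entropy-bounded solutions. In Section 4 we construct the global solutions. Section 5 comments on the scope of the results.

\section{A blow-up condition without finite second moment}
\subsection{Lagrangian formulation of the problem}\ \\
We prescribe $(\rho,u,p)|_{t=0}=(\rho_0,u_0,p_0)$ and assume throughout that
\begin{equation}\label{data}
\rho_0\not\equiv0,\qquad 0\leq\rho_0\leq C_0\jb{x}^{-\alpha},\qquad c_0\rho_0^\gamma\leq p_0\leq C_0\rho_0^\gamma
\end{equation}
for some constants $\alpha>3$ and $c_0,C_0>0$. Interior vacuum is allowed. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and set $D^1=\{u\in L^6:\nabla u\in L^2\}$.

\begin{definition}[\textbf{Entropy-bounded solution}]\label{def}
A solution of \eqref{NS} with $\rho,p\geq0$ is a strong solution on $[0,T)$ if, for some $q\in(3,6]$ and all $T'<T$,
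\begin{gather*}
\rho,p\in C([0,T'];H^1\cap W^{1,q}),\qquad u\in C([0,T'];D^1),\\
\nabla^2u\in C([0,T'];L^2)\cap L^2(0,T';L^q),\\
u_t\in L^2(0,T';D^1),\qquad \sqrt\rho\,u_t\in L^\infty(0,T';L^2).
\end{gather*}
It is entropy-bounded if, for every $T'<T$, there is a constant $C_*$ such that $C_*^{-1}\rho^\gamma\leq p\leq C_*\rho^\gamma$ on $[0,T']\times\R^3$.
\end{definition}

In what follows, $C$ denotes constants independent of time, while $C_*$ may depend on $T'$ and on the solution on $[0,T']$. We put $U_R=\{R\leq|x|\leq2R\}$ and $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

For a strong solution, $u$ is bounded on $[0,T']\times\R^3$ and tends to zero at spatial infinity. Moreover, $\nabla u$ is square integrable in time with values in a H\"older space. Hence the particle paths
\[
\partial_tX(t,a)=u(t,X(t,a)),\qquad X(0,a)=a,
\]
define $C^1$ diffeomorphisms $X(t,\cdot)$. We set
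\[
Y=X-a,\qquad v=u(t,X),\qquad j=\det\nabla_aX.
\]
Then $\partial_tj=j\dv u(t,X)$, and
\begin{equation}\label{flow}
|Y|\leq C_*,\qquad C_*^{-1}\leq j\leq C_*\qquad\text{on }[0,T']\times\R^3.
\end{equation}
We shall use the quantities
\begin{align*}
&m=\int\rho_0\,dx &&\text{(mass)},\\
&E_k(t)=\frac12\int\rho|u|^2\,dx &&\text{(kinetic energy)},\\
&P(t)=\int p\,dx &&\text{(total pressure)},\\
&F(t)=\int\rho u\cdot x\,dx &&\text{(radial momentum)},\\
&D(t)=\int\rho_0|Y|^2\,da &&\text{(second moment of the displacement)},\\
&J(t)=\int\rho_0\,a\cdot v\,da &&\text{(radial momentum in the labels)}.
\end{align*}
The convergence of $F$ and $J$ will be checked in Section 2.2.

We also record three facts about the stress. Let $\DD^0u$ be the trace-free part of $\DD u$ and $\zeta=\lambda+\frac23\mu\geq0$. Then $\TT=2\mu\DD^0u+\zeta(\dv u)\II$, so that
\begin{equation}\label{Psi}
\Psi=2\mu|\DD^0u|^2+\zeta(\dv u)^2\geq C^{-1}|\TT|^2.
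\end{equation}
The Lam\'e operator $Lu=\dv\TT=\mu\Delta u+(\mu+\lambda)\nabla\dv u$ is elliptic. Therefore
\begin{equation}\label{CZ}
\nabla u=\nabla L^{-1}\dv\TT,
\end{equation}
where the Fourier multiplier on the right is bounded on $L^q$ for $1<q<\infty$. Lastly, every $u\in D^1$ satisfies
\begin{equation}\label{Riesz}
|u|\leq C|x|^{-2}*|\nabla u|.
\end{equation}
For the multiplier theorem, the Hardy--Littlewood--Sobolev inequality and the maximal theorem we refer to \cite{St}.

\begin{lemma}\label{lem:basic}
A strong solution with data \eqref{data} satisfies
\begin{equation}\label{lag}
\rho(t,X)j=\rho_0,\qquad p(t,X)j^\gamma=p_0+(\gamma-1)\int_0^tj^\gamma\Psi(t',X)\,dt'.
\end{equation}
In particular $p\geq c_0\rho^\gamma$ at all times. Moreover,
\begin{equation}\label{energy}
E_k(t)+\frac{P(t)}{\gamma-1}=E
\end{equation}
for a constant $E>0$.
\end{lemma}

\begin{proof}
Integrating the first and third equations of \eqref{NS} along particle paths gives \eqref{lag} for almost every $a$, hence for every $a$ by continuity. The lower bound for $p$ follows from $\Psi\geq0$.

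By \eqref{flow} and \eqref{lag}, $\rho$ and $p$ are bounded in $L^1$ on $[0,T']$. The equations imply
\[
\partial_t\Big(\frac{\rho|u|^2}2+\frac p{\gamma-1}\Big)+\dv\Big(\Big(\frac{\rho|u|^2}2+\frac{\gamma p}{\gamma-1}\Big)u-\TT u\Big)=0.
\]
We test this with $\chi_R$ and let $R\to\infty$. The first part of the flux is integrable. The second part contributes at most $\|\TT\|_{L^2(U_R)}\|u\|_6\|\nabla\chi_R\|_3$, which tends to zero boundedly. This proves \eqref{energy}, and $E>0$ because $p_0\not\equiv0$.
\end{proof}

\subsection{Blow-up condition: the viscous stress decays fast}\ \\
The next theorem says that the stress of a global solution cannot be $o(|x|^{-3})$ in the mean for all time.

\begin{theorem}\label{th:cond}
Let $(\rho,u,p)$ be a strong solution on $[0,T)$ with data \eqref{data}. Assume that, for every $T'<T$,
\begin{equation}\label{stress}
\TT\in L^{6/5}((0,T')\times\R^3),\qquad \lim_{R\to\infty}\int_0^{T'}\!\!\int_{U_R}|\TT|\,dx\,dt=0.
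\end{equation}
Then $T<+\infty$.
\end{theorem}

For the rest of this section we suppose that these assumptions hold with $T=+\infty$. After decreasing $\alpha$, we may take $3<\alpha<4$. By \eqref{CZ}, \eqref{Riesz} and \eqref{stress},
\begin{equation}\label{uL2}
\nabla u\in L^{6/5}((0,T')\times\R^3),\qquad u\in L^{6/5}(0,T';L^2).
\end{equation}
Since $\rho\jb{x}\leq C_*\jb{x}^{-2}\in L^2$, the function $\rho|u|\jb{x}$ is integrable on $(0,T')\times\R^3$. In view of \eqref{flow}, $F$ and $J$ are thus defined for almost every $t$ and are integrable on $(0,T')$. Writing $X=Y+a$, we find
\begin{equation}\label{FDJ}
F=\tfrac12D'+J.
\end{equation}
We use \eqref{stress} and \eqref{uL2} only to justify identities. No bound for them as $T'\to\infty$ is needed.

The proof requires four lemmas. The first one shows that the viscosity drops out of the virial identity.

\begin{lemma}\label{lem:virial}
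We have $F'=2E_k+3P$ in the sense of distributions.
\end{lemma}

\begin{proof}
Test the momentum equations with $\chi_Rx$. By dominated convergence, it suffices to show that $\int\TT:\nabla(\chi_Rx)\,dx\to0$ in $L^1(0,T')$. Now
\[
\Big|\int\TT:\nabla(\chi_Rx)\,dx-3\zeta\int\chi_R\dv u\,dx\Big|\leq C\int_{U_R}|\TT|\,dx.
\]
By \eqref{stress}, this settles the case $\zeta=0$.

If $\zeta>0$, then $|\DD u|\leq C|\TT|$. For a unit vector $e$ we have
\[
u(re)\cdot e=-\int_r^\infty e\cdot\DD u(\xi e)e\,d\xi.
\]
Hence, for $R\leq r\leq2R$,
\[
\Big|\int_{|x|=r}u\cdot\frac x{|x|}\,dS\Big|\leq r^2\int_{|x|>r}\frac{|\DD u|}{|x|^2}\,dx\leq C\sum_{k\geq0}4^{-k}\int_{U_{2^kR}}|\TT|\,dx.
\]
The same bound follows for $\int\chi_R\dv u\,dx=-\int u\cdot\nabla\chi_R\,dx$. By \eqref{stress}, the right-hand side tends to zero in $L^1(0,T')$.
\end{proof}

From now on we identify $F$ with its Lipschitz representative. Set
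\[
s=\frac{2\gamma}{2\gamma-1}\in(1,2),\qquad N(t)=\|\nabla u(t)\|_{L^2+L^s}.
\]
The exponent conjugate to $s$ is $2\gamma$. By \eqref{Riesz},
\begin{equation}\label{Sob}
\|u\|_{L^6+L^{s^*}}\leq CN,\qquad s^*=\frac{3s}{3-s}\in\Big(\frac32,6\Big).
\end{equation}
It is classical that $p^{1/\gamma}$ obeys a continuity equation with a nonnegative source (see \cite{Li}). We have no bound for its integral, so we use a shifted version.

\begin{lemma}\label{lem:diss}
For $0\leq t_1<t_2$,
\begin{equation}\label{diss}
\int_{t_1}^{t_2}N^2\,dt\leq C+C\int_{t_1}^{t_2}P^{1/\gamma}\,dt.
\end{equation}
In particular, $\int_0^t(1+N)^2\,dt'\leq C(1+t)$.
\end{lemma}

\begin{proof}
Let $h=(1+p)^{1/\gamma}-1$ and $\omega=(1+p)^{1/\gamma-1}$. Then $0\leq h\leq p$ and $0\leq1-\omega\leq\min\{1,p\}$. The pressure equation gives
\begin{equation}\label{ren}
\partial_th+\dv(hu)=(\omega-1)\dv u+\frac{\gamma-1}\gamma\,\omega\Psi.
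\end{equation}
Put $\Lambda=\int\omega\Psi\,dx$. By \eqref{Psi}, $\|\TT\|_{L^2(\{p\leq1\})}\leq C\Lambda^{1/2}$. Since $\frac1s-\frac12=\frac{\gamma-1}{2\gamma}$, H\"older's inequality and \eqref{energy} give
\[
\|\TT\|_{L^s(\{p>1\})}\leq C\Lambda^{1/2}\Big(\int_{\{p>1\}}(1+p)\,dx\Big)^{\frac{\gamma-1}{2\gamma}}\leq C\Lambda^{1/2}.
\]
Thus $N\leq C\Lambda^{1/2}$ by \eqref{CZ}. Furthermore,
\[
\Big|\int(\omega-1)\dv u\,dx\Big|\leq CN\big(\|1-\omega\|_2+\|1-\omega\|_{2\gamma}\big)\leq C\Lambda^{1/2}P^{\frac1{2\gamma}}.
\]
As $hu$ is integrable, integration of \eqref{ren} yields
\[
\frac{\gamma-1}\gamma\int_{t_1}^{t_2}\Lambda\,dt\leq P(t_2)+C\int_{t_1}^{t_2}\Lambda^{1/2}P^{\frac1{2\gamma}}\,dt.
\]
We conclude by Young's inequality and $P\leq(\gamma-1)E$.
\end{proof}

\begin{lemma}\label{lem:comp}
The set $\{a:j(t,a)<1/2\}$ has measure at most $C(1+t)^2$.
\end{lemma}

\begin{proof}
Let $H(t)=\int(1-j)_+^2\,da$. Since $\partial_tj\in L^\infty(0,T';L^2)$, the function $H$ is locally Lipschitz, and $H(0)=0$. The function $\eta=(1-j)_+\circ X^{-1}$ satisfies $0\leq\eta\leq1$ and
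\[
\int\eta^2\,dx=\int(1-j)_+^2j\,da\leq H.
\]
Therefore
\[
H'=-2\int\eta\dv u\,dx\leq CN(\|\eta\|_2+\|\eta\|_{2\gamma})\leq CN(1+H)^{1/2}.
\]
Lemma \ref{lem:diss} gives $H\leq C(1+t)^2$, and Chebyshev's inequality finishes the proof.
\end{proof}

If the second moment of $\rho_0$ is finite, then $J$ is bounded by \eqref{energy}. In general we have the following weaker estimate, which will be enough.

\begin{lemma}\label{lem:J}
The function $A(t)=\int_0^tJ\,dt'$ satisfies $|A(t)|\leq C(1+t)^{5/3}$.
\end{lemma}

\begin{proof}
Let $\sigma(a)=\rho_0(a)a$, and split $J=J_1+J_2$ with
\[
J_1=\int\sigma(a)\cdot u(t,a)\,da,\qquad J_2=\int\sigma(a)\cdot\big(u(t,X(t,a))-u(t,a)\big)\,da.
\]

\textbf{Step 1: the term $J_1$.} Let $\phi$ be the convolution of $\sigma$ with Kelvin's fundamental solution of $L$, which is homogeneous of degree $-1$ and smooth away from the origin. Since $|\sigma|\leq C\jb{x}^{1-\alpha}$ and $3<\alpha<4$, we have $\phi\in C^1$ and
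\[
L\phi=\sigma,\qquad|\phi|\leq C\jb{x}^{3-\alpha},\qquad|\nabla\phi|\leq C\jb{x}^{2-\alpha}.
\]
In particular $\nabla(\chi_R\phi)\to\nabla\phi$ in $L^6$. By \eqref{uL2}, for almost every $t$ we have $\chi_Ru\to u$ in $L^2$ and $\nabla(\chi_Ru)\to\nabla u$ in $L^{6/5}$. As $\sigma\in L^2$, the symmetry of $L$ gives
\[
\int\TT:\nabla\phi\,dx=-\int\sigma\cdot u\,dx=-J_1.
\]
We now test the momentum equations with $\chi_R\phi$ and let $R\to\infty$, obtaining
\[
\int_0^tJ_1\,dt'=\Big[\int\rho u\cdot\phi\,dx\Big]_0^t-\int_0^t\!\!\int(\rho u\otimes u+p\II):\nabla\phi\,dx\,dt'.
\]
Both $\phi$ and $\nabla\phi$ are bounded, and $\int\rho|u|\,dx\leq(2mE)^{1/2}$. Hence
\begin{equation}\label{J1}
\Big|\int_0^tJ_1\,dt'\Big|\leq C(1+t).
\end{equation}

\textbf{Step 2: the term $J_2$.} Fix $t$, and put $\tau=1+t$ and $n=1+N(t)$. As in the work of Crippa and De Lellis \cite{CD} on flows of Sobolev vector fields, we use the inequality
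\begin{equation}\label{max}
|u(x)-u(y)|\leq C|x-y|\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y)\big),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the maximal theorem, $\mathcal M|\nabla u|\leq g_1+g_2$ with $g_i\geq0$ and $\|g_1\|_2+\|g_2\|_s\leq CN$.

Let $\Omega$ be the set of labels $a$ for which at least one of the conditions
\[
|a|\leq\tau^{2/3},\qquad j<\tfrac12,\qquad g_2(a)>1,\qquad g_2(X(t,a))>1
\]
holds. On $\{j\geq1/2\}$, the change of variables $x=X(t,a)$ gives $da\leq2\,dx$. Thus Lemma \ref{lem:comp} implies
\begin{equation}\label{Om}
|\Omega|\leq C(\tau^2+N^s)\leq C\tau^2n^2.
\end{equation}

Outside $\Omega$ we have $g_2^2\leq g_2^s$ both at $a$ and at $X(t,a)$. So the function
\[
g(a)=(g_1+g_2)(a)+(g_1+g_2)(X(t,a))
\]
satisfies $\|g\|_{L^2(\Omega^c)}\leq Cn$. In addition, $\sqrt{\rho_0}\,|a|\leq C|a|^{-1/2}\leq C\tau^{-1/3}$ on $\Omega^c$, and $\|\sqrt{\rho_0}\,Y\|_2\leq(2E)^{1/2}t$. By \eqref{max}, the contribution of $\Omega^c$ to $|J_2|$ is at most
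\[
C\int_{\Omega^c}\rho_0|a||Y|g\,da\leq C\tau^{2/3}n.
\]

On $\Omega$ we treat the two velocities separately, using the rearrangement bound $\int_\Omega|a|^{-\ell}da\leq C|\Omega|^{1-\ell/3}$ for $0<\ell<3$. First,
\[
\int_\Omega|\sigma||v|\,da\leq(2E)^{1/2}\Big(\int_\Omega\rho_0|a|^2\,da\Big)^{1/2}\leq C|\Omega|^{1/3}.
\]
Second, since $|\sigma|\leq C\jb{a}^{-2}$, inequality \eqref{Sob} gives
\[
\int_\Omega|\sigma||u(t,a)|\,da\leq CN\big(\|\sigma\|_{L^{6/5}(\Omega)}+\|\sigma\|_\infty\big)\leq CN(1+|\Omega|^{1/6}).
\]
With \eqref{Om}, these estimates yield
\[
|J_2(t)|\leq C(1+t)^{2/3}(1+N(t))^2.
\]
We integrate in time, apply Lemma \ref{lem:diss} and add \eqref{J1}.
\end{proof}

We can now run the argument of \cite{Ch,X} with the displacement in place of the position. Let $\|\cdot\|_{\rho_0}$ denote the norm of $L^2(\rho_0\,da)$.

\begin{proposition}[\textbf{Decay of the pressure in the mean}]\label{prop}
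Let $\beta=\min\{\gamma-1,\frac14\}$. For all $\tau\geq1$,
\begin{equation}\label{decay}
\frac1\tau\int_\tau^{2\tau}\Big(\Big\|v-\frac Yt\Big\|_{\rho_0}^2+P\Big)dt\leq C\tau^{-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
I(t)=\|Y-tv\|_{\rho_0}^2+\frac{2t^2}{\gamma-1}P,\qquad Z(t)=2\int_0^tF\,dt'-2tF+2t^2E.
\]
By \eqref{energy}, $I=D-tD'+2t^2E$. Since $D(0)=0$, identity \eqref{FDJ} gives
\begin{equation}\label{IZ}
I=Z+2tJ-2A.
\end{equation}
By Lemma \ref{lem:virial} and \eqref{energy},
\[
Z'=-2t(2E_k+3P)+4tE=\big(2-3(\gamma-1)\big)\frac{2tP}{\gamma-1}\leq\frac{2-\beta}tI.
\]
To eliminate $J$, set $W=Z-2(2-\beta)A$. For almost every $t\geq1$, \eqref{IZ} and Lemma \ref{lem:J} give
\[
W'\leq\frac{2-\beta}t(Z-2A)\leq\frac{2-\beta}tW+Ct^{2/3}.
\]
Thus $(t^{\beta-2}W)'\leq Ct^{\beta-4/3}$, which is integrable on $[1,\infty)$. It follows that $W\leq Ct^{2-\beta}$, and then $Z\leq Ct^{2-\beta}$. Integrating \eqref{IZ} by parts, we obtain
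\[
\int_\tau^{2\tau}I\,dt=\int_\tau^{2\tau}(Z-4A)\,dt+\big[2tA\big]_\tau^{2\tau}\leq C\tau^{3-\beta}+C\tau^{8/3}\leq C\tau^{3-\beta}.
\]
This proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cond}]
We have $\partial_t(Y/t)=(v-Y/t)/t$. By \eqref{decay},
\[
\int_\tau^{2\tau}\|\partial_t(Y/t)\|_{\rho_0}\,dt\leq C\tau^{-\beta/2}.
\]
Summing over dyadic $\tau$, we see that $Y/t$ converges in $L^2(\rho_0\,da)$ to a limit $V$.

By \eqref{decay}, \eqref{diss} and H\"older's inequality, the mean of $\|v-V\|_{\rho_0}^2+P+N^2$ over $[\tau,2\tau]$ tends to zero. Hence there are times $t_k\to\infty$ such that
\begin{equation}\label{seq}
\|v(t_k)-V\|_{\rho_0}\to0,\qquad P(t_k)\to0,\qquad N(t_k)\to0.
\end{equation}
The function $\rho\mathbf 1_{\{\rho\leq1\}}$ is bounded in $L^1\cap L^\infty$, and
\[
\int_{\{\rho>1\}}\rho\,dx\leq\int\rho^\gamma dx\leq P/c_0.
\]
So \eqref{Sob} and \eqref{energy} imply
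\[
\int\rho_0|v|\,da=\int_{\{\rho\leq1\}}\rho|u|\,dx+\int_{\{\rho>1\}}\rho|u|\,dx\leq CN+CP^{1/2}.
\]
Together with \eqref{seq}, this shows that $V=0$. Consequently $E_k(t_k)\to0$, and \eqref{energy} gives $E=0$. This contradicts Lemma \ref{lem:basic}.
\end{proof}

\section{Applications to entropy-bounded solutions}
In this section we derive \eqref{stress} from the following condition on the initial density:
\begin{equation}\label{fast}
\lim_{R\to\infty}\int_{U_R}\rho_0^{\gamma/2}\,dx=0.
\end{equation}
It holds whenever $\rho_0=o(|x|^{-6/\gamma})$. For $\gamma\geq2$ it already follows from \eqref{data}. The next statement is a quantitative form of the observation in \cite{X} that the stress vanishes in the vacuum.

\begin{theorem}[\textbf{Decay of the viscous stress}]\label{th:stress}
An entropy-bounded solution on $[0,T)$ whose data satisfy \eqref{data} and \eqref{fast} has the property \eqref{stress} for every $T'<T$.
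\end{theorem}

\begin{proof}
By \eqref{lag} and the upper bound for the entropy,
\[
(\gamma-1)\int_0^{T'}j^\gamma\Psi(t,X)\,dt\leq p(T',X)j^\gamma\leq C_*\rho_0^\gamma.
\]
Using \eqref{flow}, \eqref{Psi} and H\"older's inequality, we get
\[
\int_0^{T'}|\TT(t,X(t,a))|^\ell\,dt\leq C_*\rho_0(a)^{\ell\gamma/2},\qquad 1\leq\ell\leq2.
\]
If $R$ is large, a particle which visits $U_R$ before time $T'$ has a label with $R/2\leq|a|\leq4R$. Hence
\[
\int_0^{T'}\!\!\int_{U_R}|\TT|^\ell\,dx\,dt\leq C_*R^{-(\ell-1)\alpha\gamma/2}\int_{R/2\leq|a|\leq4R}\rho_0^{\gamma/2}\,da.
\]
The choice $\ell=1$ gives the second part of \eqref{stress}. For $\ell=6/5$ the right-hand side is summable over dyadic $R$. Since $\TT$ is square integrable, the first part follows as well.
\end{proof}

Combining Theorems \ref{th:cond} and \ref{th:stress}, we obtain our main result.

\begin{theorem}[\textbf{Blow-up for fast decaying density}]\label{th:main}
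Let $\gamma>1$, and let $\mu$, $\lambda$ satisfy \eqref{visc}. If $(\rho,u,p)$ is an entropy-bounded solution of \eqref{NS} on $[0,T)$ whose data satisfy \eqref{data} and \eqref{fast}, then
\[
T<+\infty.
\]
\end{theorem}

\begin{remark}
A solution $(\rho,u,S)\in C^1([0,T);H^k(\R^3))$ with $k\geq4$ and $\rho\geq0$ is entropy-bounded in the sense of Definition \ref{def}. Thus the blow-up theorem of \cite{X} holds in $\R^3$ for every nonzero $\rho_0=O(|x|^{-\alpha})$ with $\alpha>\max\{3,6/\gamma\}$. It also holds in the case $2\mu+3\lambda=0$. For a monatomic gas the condition is $\alpha>18/5$, whereas a density comparable to $\jb{x}^{-\alpha}$ has finite second moment only if $\alpha>5$.
\end{remark}

\section{Global spherically symmetric flows and the critical rate}
We now show that Theorem \ref{th:main} fails if $o(|x|^{-6/\gamma})$ is replaced by $O(|x|^{-6/\gamma})$ and $\gamma<2$. Let $\nu=2\mu+\lambda>0$ and $r=|x|$. For a function $f$, denote by $\bar f(x)$ its mean over the ball $\{|y|<|x|\}$. Since $|\bar f|\leq C\mathcal Mf$, we have
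\begin{equation}\label{Hardy}
\|\bar f\|_2\leq C\|f\|_2.
\end{equation}
For $\alpha>3$ and $0<\varepsilon\leq1$ we take the data
\begin{equation}\label{raddata}
\rho_0=\varepsilon\jb{x}^{-\alpha},\qquad p_0=\jb{x}^{-\alpha\gamma},\qquad u_0=\frac{\bar p_0}{3\nu}\,x.
\end{equation}
Their entropy is constant, and $\nu\dv u_0=p_0$. In this section $C$ depends only on $\alpha,\gamma,\mu,\lambda$.

We use the local existence theorem of Cho and Kim \cite{CK} for zero heat conductivity, in the following form. \emph{Let $\rho_0,p_0\in L^1\cap H^1\cap W^{1,6}$ be nonnegative, let $u_0\in D^1$ with $\nabla^2u_0\in L^2$, and assume that $Lu_0-\nabla p_0=\sqrt{\rho_0}\,g$ with $g\in L^2$. Then \eqref{NS} has a unique strong solution with $q=6$, on an interval whose length is bounded below in terms of these norms of $\rho_0,p_0,u_0,g$.}

The data \eqref{raddata} satisfy these hypotheses with $g=0$. Let $[0,T)$ be the maximal interval of existence. By uniqueness the solution is spherically symmetric, so
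\[
u=wx,\qquad w=\tfrac13\bar\theta,\qquad\text{where }\theta=\dv u.
\]
The matrix $\nabla u$ is symmetric, with eigenvalues $\theta-2w$, $w$, $w$. Setting $Q=4\theta w-6w^2$, we have
\[
|\nabla u|^2=\theta^2-Q,\qquad\Psi=\nu\theta^2-2\mu Q.
\]
Following Hoff \cite{H} and Li and Xin \cite{LX1}, we work with the effective viscous flux $G=\nu\theta-p$. Let a dot denote $\partial_t+u\cdot\nabla$. From \eqref{NS} and $\dot\theta=\dv\dot u-|\nabla u|^2$ we obtain
\begin{align}
&\rho\dot u=\nabla G,\label{mom}\\
&\dot p=-\nu\theta^2+\gamma\theta G-2\mu(\gamma-1)Q,\label{pdot}\\
&\dot G=\nu\dv\dot u+\Sigma[G],\qquad\Sigma[G]=-\gamma\theta G+\big(\nu+2\mu(\gamma-1)\big)Q.\label{Gdot}
\end{align}
Here $\theta=(p+G)/\nu$ and $w=(\bar p+\bar G)/(3\nu)$. Thus $\Sigma[G]$ is a quadratic polynomial in $p,\bar p,G,\bar G$, which we regard as a function of $G$ for given $p$. By Definition \ref{def},
\[
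G\in C([0,T'];H^1),\qquad G_t\in L^2(0,T';L^2),\qquad\dot u\in L^2(0,T';D^1).
\]

We shall compare $G$ with the barrier
\[
\psi(t,r)=\int_r^\infty\rho(t,\xi)\frac{\xi}{1+\xi^2}\,d\xi.
\]
With $b(x)=x/(1+|x|^2)\in D^1$, a direct calculation gives
\begin{equation}\label{psi}
\nabla\psi=-\rho b,\qquad\dv b\geq\jb{r}^{-2},\qquad\int\psi\,dx\leq\frac m3.
\end{equation}

\begin{lemma}[\textbf{Bound for the effective viscous flux}]\label{lem:G}
There are $K,\varepsilon_1>0$, depending only on $\alpha,\gamma,\mu,\lambda$, with the following property. If $\varepsilon\leq\varepsilon_1$, $T'<T$ and $p\leq2$ on $[0,T']\times\R^3$, then
\[
|G|\leq K\psi\leq C\varepsilon\jb{r}^{-3}\qquad\text{on }[0,T']\times\R^3.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, $\rho\leq\varepsilon p^{1/\gamma}\leq2\varepsilon$ and $P\leq C$. Also $m\leq C\varepsilon$. Since $\psi\leq m/(4\pi r^3)$, and $\psi\leq2\varepsilon+m$ for $r\leq1$, we have $\psi\leq C_1\varepsilon\jb{r}^{-3}$.

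Suppose that $KC_1\varepsilon\leq1$, where $K$ is still to be chosen. Put
\[
z_\pm=(\pm G-K\psi)_+,\qquad G^\sharp=z_+-z_-,\qquad G^\flat=G-G^\sharp.
\]
Then $|G^\flat|\leq K\psi\leq\jb{r}^{-3}$. Let $\theta^\flat$ and $w^\flat$ be obtained from $\theta$ and $w$ by replacing $G$ with $G^\flat$. Since $\bar p\leq C\jb{r}^{-3}$, we have $|\theta^\flat|\leq C$ and $|w^\flat|\leq C\jb{r}^{-2}$. Each term of $\Sigma[G^\flat]$ contains a factor $G^\flat$ or $w^\flat$. Consequently
\begin{equation}\label{Sig}
|\Sigma[G]|\leq C_2\jb{r}^{-2}+C(1+\|G\|_\infty)\big(|G^\sharp|+|\overline{G^\sharp}|\big).
\end{equation}

Next, write $\psi=\int_r^\infty\rho\xi^2k\,d\xi$ with $k(\xi)=\xi^{-1}(1+\xi^2)^{-1}$. The continuity equation gives
\[
\dot\psi=\int_r^\infty\rho\,\xi^3k'(\xi)\,w\,d\xi,\qquad|\xi k'|\leq3k.
\]
Insert $w=w^\flat+\overline{G^\sharp}/(3\nu)$. To the second part we apply the Cauchy--Schwarz inequality, together with \eqref{Hardy} and
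\[
\int_r^\infty\rho^2(1+\xi^2)^{-2}d\xi\leq C\jb{r}^{-6}.
\]
This yields
\begin{equation}\label{psidot}
K|\dot\psi|\leq3\|w^\flat\|_\infty K\psi+CK\jb{r}^{-3}\|G^\sharp\|_2\leq C_3\jb{r}^{-2}+CK\jb{r}^{-3}\|G^\sharp\|_2.
\end{equation}
The constants $C_1,C_2,C_3$ do not depend on $K$, $\varepsilon$ or $T'$. We fix
\[
K=(C_2+C_3)/\nu,\qquad\varepsilon_1=\min\{1,(KC_1)^{-1}\}.
\]

By \eqref{mom}, \eqref{Gdot} and \eqref{psi},
\begin{align*}
\nabla(\pm G-K\psi)&=\rho(\pm\dot u+Kb),\\
\pm\dot G-K\dot\psi&=\nu\dv(\pm\dot u+Kb)-\nu K\dv b\pm\Sigma[G]-K\dot\psi.
\end{align*}
Multiply the second identity by $z_\pm$ and integrate. As $z_\pm\in L^2$, $\nabla z_\pm\in L^{6/5}$ and $\pm\dot u+Kb\in D^1$, we may integrate by parts:
\[
\int z_\pm\dv(\pm\dot u+Kb)\,dx=-\int_{\{z_\pm>0\}}\rho\,|{\pm\dot u}+Kb|^2\,dx\leq0.
\]
The term $-\nu K\dv b$ absorbs the terms $C_2\jb{r}^{-2}$ and $C_3\jb{r}^{-2}$ in \eqref{Sig} and \eqref{psidot}. Adding the two resulting inequalities and using \eqref{Hardy}, we arrive at
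\[
\frac d{dt}\|G^\sharp\|_2^2\leq C(1+\|\nabla u\|_\infty)\|G^\sharp\|_2^2.
\]
The coefficient is integrable on $[0,T']$, and $G(0)=0$. Hence $G^\sharp=0$.
\end{proof}

\begin{theorem}[\textbf{Global flows}]\label{th:global}
Let $\gamma>1$ and $\alpha>3$, and let $\mu$, $\lambda$ satisfy \eqref{visc}. If $\varepsilon$ is small enough, the strong solution with data \eqref{raddata} is global. Moreover:
\begin{enumerate}
\item[(i)] if $\alpha\leq6/\gamma$, it is entropy-bounded on $[0,\infty)$;
\item[(ii)] if $\alpha>6/\gamma$, then $S(t,x)\to+\infty$ as $|x|\to\infty$, for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: uniform bounds.} Suppose that $p\leq2$ on $[0,T']\times\R^3$. By Lemma \ref{lem:G}, $|G|+|\bar G|\leq C\varepsilon$. So \eqref{pdot} gives
\[
\dot p\leq-\frac{p^2}\nu+\frac{4\mu(\gamma-1)}{3\nu^2}\,\bar p\,(\bar p-2p)+C\varepsilon.
\]
At a point where $p\geq1$ we have $0\leq\bar p\leq2\leq2p$. For small $\varepsilon$ it follows that $\dot p\leq-1/\nu+C\varepsilon<0$ there. Since $p_0\leq1$, we get $p\leq1$ on $[0,T']\times\R^3$.

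The function $\|p(t)\|_\infty$ is continuous, so $p\leq1$ on all of $[0,T)\times\R^3$, and Lemma \ref{lem:G} applies throughout. By \eqref{energy} and \eqref{psi}, the functions $\rho$, $p$, $G$ and $\theta$ are bounded in $L^1\cap L^\infty$, uniformly on $[0,T)$. Hence
\begin{equation}\label{unif}
|w|\leq C\jb{r}^{-3},\qquad\|u\|_\infty+\|\nabla u\|_2+\|\nabla u\|_\infty\leq C.
\end{equation}

\textbf{Step 2: continuation.} Let
\[
y=1+\|\sqrt\rho\,u_t\|_2^2+\|(\nabla\rho,\nabla p)\|_2^2+\|(\nabla\rho,\nabla p)\|_6^2.
\]
The equations \eqref{NS}, the bounds of Step 1 and the ellipticity of $L$ give
\[
\|(\rho_t,p_t)\|_2+\|\nabla^2u\|_2\leq Cy^{1/2},\qquad\|\nabla^2u\|_6\leq C\big(y^{1/2}+\|\nabla u_t\|_2\big).
\]
Differentiating the two transport equations in $x$, we find
\[
\frac d{dt}\|(\nabla\rho,\nabla p)\|_q\leq C\|(\nabla\rho,\nabla p)\|_q+C\|\nabla^2u\|_q,\qquad q=2,6.
\]
The energy identity for the time derivative of the momentum equations reads
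\begin{multline*}
\frac12\frac d{dt}\int\rho|u_t|^2dx+\mu\|\nabla u_t\|_2^2+(\mu+\lambda)\|\dv u_t\|_2^2\\
=\int\Big(p_t\dv u_t-\big(2\rho u\cdot\nabla u_t+\rho_tu\cdot\nabla u+\rho u_t\cdot\nabla u\big)\cdot u_t\Big)dx.
\end{multline*}
By \eqref{unif} and Sobolev's inequality, its right-hand side is at most $Cy^{1/2}\|\nabla u_t\|_2+Cy$. Since $\mu+\lambda>0$, these estimates add up to $y'\leq Cy$.

If $T$ were finite, $y$ would be bounded on $(0,T)$. We could then apply the local existence theorem at a time close to $T$, with $g=\sqrt\rho\,\dot u$, and continue the solution beyond $T$. Thus $T=+\infty$.

\textbf{Step 3: the entropy.} Fix $T'<\infty$. By \eqref{flow} and \eqref{lag}, $\rho$ is comparable to $\jb{x}^{-\alpha}$ on $[0,T']$. Therefore $|G|\leq K\psi\leq C_*\jb{x}^{-\alpha}$. With \eqref{unif} and $p\leq1$, this gives
\[
\Psi\leq C(\theta^2+w^2)\leq C_*\big(p+\jb{x}^{-6}\big).
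\]
Gronwall's inequality along particle paths now yields
\begin{equation}\label{pup}
p\leq C_*\big(\jb{x}^{-\alpha\gamma}+\jb{x}^{-6}\big).
\end{equation}
If $\alpha\gamma\leq6$, then $p\leq C_*\rho^\gamma$. The lower bound for $p$ is contained in Lemma \ref{lem:basic}, so (i) is proved.

For (ii), note that $E_k\leq C\varepsilon$ by \eqref{unif}. By \eqref{energy} and \eqref{psi}, for small $\varepsilon$,
\[
\nu\int\theta\,dx\geq P(t)-\frac{Km}3\geq P(0)-C\varepsilon\geq\frac{P(0)}2.
\]
By \eqref{pup}, $|\theta|\leq C_*\jb{x}^{-\min\{\alpha,6\}}$. Hence, as $r\to\infty$,
\[
r^3\theta\to0,\qquad r^3w\to\frac1{4\pi}\int\theta\,dx,
\]
uniformly on $[0,T']$. From \eqref{Psi} we obtain $\Psi\geq4\mu(w-\theta/3)^2\geq C^{-1}r^{-6}$ for large $r$. Then \eqref{lag} gives $p\geq C_*^{-1}t\,r^{-6}$ for large $r$. If $\alpha\gamma>6$, it follows that $p/\rho^\gamma\to\infty$.
\end{proof}

Theorems \ref{th:main} and \ref{th:global} together give the classification announced in the introduction.

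\begin{theorem}[\textbf{The critical decay rate}]\label{th:crit}
Let $\gamma>1$ and $\alpha>3$, and let $\mu$, $\lambda$ satisfy \eqref{visc}. System \eqref{NS} has an entropy-bounded solution on $[0,\infty)$ for which $\jb{x}^\alpha\rho_0$ lies between two positive constants if and only if $\alpha\leq6/\gamma$.
\end{theorem}

\section{Remarks on the scope of the results}

\begin{remark}
Theorem \ref{th:main} asserts that, in finite time, either the strong solution ceases to exist or its entropy becomes unbounded. By Theorem \ref{th:global}(ii), the second alternative does occur and cannot be omitted. In that example the entropy becomes unbounded at once. We do not know whether this happens for all data satisfying \eqref{data} and \eqref{fast}.
\end{remark}

\begin{remark}
The sharpness in Theorem \ref{th:crit} refers to the class of Definition \ref{def}. We do not claim that the global solutions of Section 4 satisfy $S\in C^1([0,\infty);H^k)$. Densities comparable to $\jb{x}^{-\alpha}$ with $\alpha\leq3$ have infinite mass and are not treated here.
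\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} J.-Y. Chemin, Dynamique des gaz \`a masse totale finie, \emph{Asymptotic Anal.} \textbf{3} (1990), 215--220.

\bibitem{CJ} Y. Cho and B. J. Jin, Blow-up of viscous heat-conducting compressible flows, \emph{J. Math. Anal. Appl.} \textbf{320} (2006), 819--826.

\bibitem{CK} Y. Cho and H. Kim, Existence results for viscous polytropic fluids with vacuum, \emph{J. Differential Equations} \textbf{228} (2006), 377--411.

\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} \textbf{616} (2008), 15--46.

\bibitem{H} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} \textbf{120} (1995), 215--254.

\bibitem{JWX} Q. Jiu, Y. Wang and Z. Xin, Remarks on blow-up of smooth solutions to the compressible fluid with constant and degenerate viscosities, arXiv:1310.3368.

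\bibitem{LWX} H.-L. Li, Y. Wang and Z. Xin, Non-existence of classical solutions with finite energy to the Cauchy problem of the compressible Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 557--590.

\bibitem{LX1} J. Li and Z. Xin, Entropy-bounded solutions to the compressible Navier--Stokes equations: with far field vacuum, arXiv:1710.06571.

\bibitem{LX2} J. Li and Z. Xin, Instantaneous unboundedness of the entropy and uniform positivity of the temperature for the compressible Navier--Stokes equations with fast decay density, arXiv:2301.00627.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Pre} \emph{Non-existence of classical solutions in inhomogeneous Sobolev spaces for the compressible Navier--Stokes equations}, preprint, arXiv:2612.43787.

\bibitem{R} O. Rozanova, Blow up of smooth highly decreasing at infinity solutions to the compressible Navier--Stokes equations, \emph{J. Differential Equations} \textbf{245} (2008), 1762--1774.

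\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{X} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, \emph{Comm. Pure Appl. Math.} \textbf{51} (1998), 229--240.

\bibitem{XY} Z. Xin and W. Yan, On blowup of classical solutions to the compressible Navier--Stokes equations, \emph{Comm. Math. Phys.} \textbf{321} (2013), 529--541.

\end{thebibliography}
\end{document}
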